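\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\rH{\mathrm{H}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\LG{\mathrm{LG}}
\newcommand\OG{\mathrm{OG}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Spin{\mathrm{Spin}}
\DeclareMathOperator\Aut{Aut}

\title[Hyperplane sections of Hermitian symmetric spaces]{General hyperplane sections of Hermitian symmetric spaces of tube type are K\"ahler--Einstein}
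\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general hyperplane section of an irreducible compact Hermitian symmetric space of tube type and rank at least $4$ is K-stable. Together with the known cases of small rank, this gives a K\"ahler--Einstein metric on the general hyperplane section of every space of tube type of rank at least $2$. We also prove K-stability for a general hyperplane section of the Grassmannian $\Gr(k,n)$ when $k$ and $n$ are even and $4\le k\le n-4$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. By a Fano variety we mean a projective variety with klt singularities and ample anticanonical divisor.

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian}. Checking this condition on a given family is the Calabi problem, and it is often hard even for the general member; see \cite{XZ} for a recent list of open cases. Among the most basic Fano manifolds of Picard rank $1$ are the hypersurfaces and complete intersections in homogeneous varieties. Three methods have been successful for them:
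\begin{itemize}
\item finite covers, which apply to general hypersurfaces in projective space \cite{AGP};
\item estimates of the stability threshold, which apply when the Fano index and the degree are small compared with the dimension \cite{AZ};
\item arguments adapted to one family, such as Gushel--Mukai varieties \cite{LW}.
\end{itemize}

In this article the ambient variety is an irreducible compact Hermitian symmetric space $Y$ in its minimal embedding, and we study a general hyperplane section $X$ of $Y$. The Fano index of $X$ is one less than that of $Y$, and $X$ does not always inherit a K\"ahler--Einstein metric. For instance, if $Y=\Gr(2,2m+1)$ with $m\ge2$, or $Y=\OG(5,10)$, then $\Aut(X)$ is not reductive. The case of $\Gr(2,5)$ is one of Fujita's K-unstable manifolds of Picard rank $1$ \cite{Fujita}.

The spaces of \emph{tube type} are those which compactify a simple Jordan algebra. In rank $2$ they are the quadrics. In rank $r\ge3$ they are the Lagrangian Grassmannian $\LG(r,2r)$, the Grassmannian $\Gr(r,2r)$, the spinor variety $\OG(2r,4r)$ and, for $r=3$, the variety $E_7/P_7$. In rank $3$ the general hyperplane section is rigid and is a smooth compactification of a symmetric space. Lee, Park and Yoo \cite{LPY} showed that these four manifolds are K\"ahler--Einstein, using Delcroix's criterion for spherical varieties \cite{Delcroix}.

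From rank $4$ on, the general hyperplane section has moduli and a finite automorphism group, so that criterion no longer applies to it. As far as we know, the Calabi problem was open for all these families. Our main result solves it for their general members.

\begin{theorem}\label{thm:main}
Let $Y$ be one of the following varieties:
\begin{enumerate}[label=(\roman*)]
\item $\LG(r,2r)$, $\Gr(r,2r)$ or $\OG(2r,4r)$, with $r\ge4$;
\item $\Gr(k,n)$, with $k$ and $n$ even and $4\le k\le n-4$.
\end{enumerate}
Let $\cO_Y(1)$ be the ample generator of the Picard group of $Y$. Then a general member of $|\cO_Y(1)|$ is K-stable.
\end{theorem}

\begin{cor}\label{cor:main}
Let $Y$ be as in Theorem~\ref{thm:main} and let $X\in|\cO_Y(1)|$ be general.
\begin{enumerate}[label=(\roman*)]
\item $X$ admits a K\"ahler--Einstein metric.
\item $X$ is a general point of an irreducible component of the K-moduli space. This component is unirational, of dimension $h^0(Y,\cO_Y(1))-1-\dim\Aut(Y)$.
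\end{enumerate}
\end{cor}

\begin{remark}\label{rmk:open}
We do not settle the problem for all Hermitian symmetric spaces. Our method gives nothing for $\Gr(k,n)$ when $n\ne2k$ and at least one of $k,n$ is odd, nor for $\OG(k,2k)$ with $k$ odd. Moreover, Theorem~\ref{thm:main} concerns general hyperplane sections, and we make no claim about all smooth ones.
\end{remark}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
Each $Y$ in the theorem has a singular hyperplane section $X_0$ which is spherical under a semisimple group. In the tube case $X_0$ is the closure of the set of matrices with determinant, or Pfaffian, equal to $1$. For the other Grassmannians, $X_0$ consists of the subspaces on which a fixed symplectic form is degenerate.

By Delcroix's criterion, K-polystability of $X_0$ amounts to a system of inequalities for the barycentre of a simplex. The measure involved has a Vandermonde-type density, and the dimension of the simplex is unbounded. We do not compute the barycentre. Instead we apply the divergence theorem to some elementary vector fields, in the manner of Aomoto's evaluation of the Selberg integral \cite{Aomoto}, and we turn the resulting identities into inequalities by convexity. In the tube case we also need a discrete maximum principle.

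Openness of K-semistability now shows that the general hyperplane section is K-semistable. To obtain K-stability we look at the K-moduli stack near $[X_0]$. It is smooth there, all nearby points are hyperplane sections, and $\Aut(X_0)^0$ is semisimple. A theorem of Popov then gives closed orbits with finite stabiliser in the tangent space, and these give K-stable varieties.

\begin{remark}
Detecting K\"ahler--Einstein deformations through the action of the automorphism group on the deformation space is a well-known technique, see \cite{Donaldson,Szekelyhidi}. For a singular central fibre we use the slice theorem of Alper, Hall and Rydh \cite{AHR}, together with the comparison of closed points given by Petracci and Villa \cite[Appendix~A]{PV}.
\end{remark}

\subsection*{Outline}
The results that we quote are collected in \S\ref{sec:prel}.

In \S\ref{sec:ineq} we prove two inequalities for barycentres. This section is elementary and independent of the others.

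In \S\ref{sec:spherical} we define $X_0$ and show that it is K-polystable.

In \S\ref{sec:def} we study deformations and vector fields of hyperplane sections.

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in \S\ref{sec:final}, with the help of a statement on stacks from Appendix~\ref{sec:stack}.

\subsection*{Notation and conventions}
$\OG(k,2k)$ denotes one of the two families of maximal isotropic subspaces of a quadratic space of dimension $2k$. The identity component of an algebraic group $A$ is $A^0$. The standard weights of a classical group are $\varepsilon_1,\varepsilon_2,\dots$. The symbol $\EE$ denotes the mean with respect to a probability measure.

\section{Preliminaries}\label{sec:prel}

\subsection{K-stability}\label{sec:prel_K}
We use the following facts, all of which can be found in \cite{Xu}.

K-semistability and K-stability are open conditions in $\mathbb{Q}$-Gorenstein families of Fano varieties. K-semistable Fano varieties of fixed dimension and volume form an algebraic stack of finite type over $\CC$, with affine diagonal and with a good moduli space. Its closed points are the K-polystable varieties, and their automorphism groups are reductive. A K-polystable Fano variety with finite automorphism group is K-stable.

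\subsection{Spherical varieties}\label{sec:prel_sph}
Let $H$ be a connected semisimple group, with a Borel subgroup whose unipotent radical is $U$. We refer to \cite{Timashev} for the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item Let $H$ act rationally on a finitely generated algebra $R$. If $R^U$ is a normal domain with rational singularities, then so is $R$ \cite[Appendix~D]{Timashev}.
\item A normal projective $H$-variety is spherical if, for some ample line bundle $L$, all the modules $\rH^0(L^{\otimes q})$ are multiplicity free \cite[\S25]{Timashev}.
\item The spherical roots of a spherical variety depend only on its open orbit. For a symmetric space they are positive multiples of the simple restricted roots \cite[\S26]{Timashev}. They are preserved by parabolic induction \cite[\S20]{Timashev}.
\end{enumerate}

Let $X$ be a Fano variety which is spherical under $H$. Its \emph{moment polytope} $P_X$ is the closure of the set of all $\lambda/q$, where $\lambda$ is a highest weight of $\rH^0(X,-qK_X)$. Let $\Phi_X$ be the set of positive roots which are not orthogonal to all of $P_X$, and put
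\[
\kappa_X=\sum_{\alpha\in\Phi_X}\alpha .
\]
Let $b_X$ be the barycentre of $P_X$ for the measure $\prod_{\alpha\in\Phi_X}\langle\lambda,\alpha^\vee\rangle\,d\lambda$, where $d\lambda$ is a Lebesgue measure on the affine span of $P_X$.

\begin{theorem}[Delcroix]\label{thm:delcroix}
If $b_X-\kappa_X$ is a linear combination of all the spherical roots of $X$ with strictly positive coefficients, then $X$ is K-polystable.
\end{theorem}

More precisely, \cite[Theorem~A]{Delcroix} gives polystability with respect to $H$-equivariant special test configurations. This implies K-polystability by \cite{LX} and \cite[Theorem~1.1]{Zhuang}.

\subsection{Invariant theory}\label{sec:prel_inv}
Let $V$ be a finite-dimensional representation of a connected semisimple group $G$.
\begin{enumerate}[label=(I\arabic*)]
\item If $G$ is simple, $V$ is irreducible and $\dim V>\dim G$, then a general vector of $V$ has finite stabiliser \cite{AVE}.
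\item If a general vector of $V$ has finite stabiliser, then a general orbit is closed \cite{Popov}.
\end{enumerate}

\subsection{The ambient varieties}\label{sec:prel_Y}
Since $\Gr(k,n)\simeq\Gr(n-k,n)$, every variety in Theorem~\ref{thm:main} is of one of the two types below. In both cases $Y$ is homogeneous under a simply connected simple group $G$. We single out a semisimple subgroup $H\subset G$ and weights $\gamma_i$ of $H$, and we define an integer $d$ by $-K_Y=\cO_Y(d+1)$. We put $V=\rH^0(Y,\cO_Y(1))$.

\medskip
\emph{Type T.} Here $r\ge4$, and $Y$ contains a space of matrices $J$ as its open Schubert cell.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
Y&G&J&H&a&\gamma_i\ (1\le i\le r)\\ \hline
\LG(r,2r)&\Sp_{2r}&\text{symmetric }r\times r&\SL_r&1&2\varepsilon_i\\
\Gr(r,2r)&\SL_{2r}&\text{all }r\times r&\SL_r\times\SL_r&2&\varepsilon_i+\varepsilon_i'\\
\OG(2r,4r)&\Spin_{4r}&\text{skew }2r\times2r&\SL_{2r}&4&\varepsilon_{2i-1}+\varepsilon_{2i}
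\end{array}
\]
We have $d=a(r-1)+1$ and $\gamma_1+\dots+\gamma_r=0$.

\medskip
\emph{Type P.} Here $Y=\Gr(2p,2m)$ with $p\ge2$ and $m\ge2p+1$. We take $G=\SL_{2m}$, and $H=\Sp_{2m}$ is the stabiliser of a symplectic form $\sigma$. We put $\gamma_i=\varepsilon_{2i-1}+\varepsilon_{2i}$ for $1\le i\le p$. We have $d=2m-1$.

\section{Two inequalities for barycentres}\label{sec:ineq}

\subsection{The inequality for type T}

\begin{proposition}\label{prop:ineqT}
Let $r\ge4$ and $a\ge1$ be integers and let $d=a(r-1)+1$. Equip the simplex
\[
\{0=x_1\le x_2\le\dots\le x_r\le d\}
\]
with the probability measure whose density is proportional to $w=\prod_{i<k}(x_k-x_i)^a$. Put $e_i=\EE[x_i]$ and
\[
\delta_i=\frac{e_r}2-e_i-\frac a2(r+1-2i),\qquad F(j)=\sum_{i=1}^j\delta_i .
\]
Then $F(r)=0$, and $F(j)>0$ for $1\le j\le r-1$.
\end{proposition}

We keep this notation throughout the subsection. The involution $x_i\mapsto x_r-x_{r+1-i}$ preserves the measure. Therefore $e_i+e_{r+1-i}=e_r$, and
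\begin{equation}\label{eq:symmetry}
\sum_{i=1}^re_i=\frac{re_r}2,\qquad F(j)=F(r-j),\qquad F(0)=F(r)=0 .
\end{equation}
Put $N=r+a\binom r2=r(d+1)/2$. By homogeneity, the probability that $x_r\le t$ is $(t/d)^{N-1}$. Hence
\begin{equation}\label{eq:er}
e_r=d-\frac dN,\qquad\text{and moreover}\qquad\frac dN<\frac2r .
\end{equation}

\begin{lemma}\label{lem:edge}
If $1\le j\le r/3$, then $F(j)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:er} we have $F(1)=\frac12(1-d/N)>0$. So let $j\ge2$.

Fix $x_{j+1},\dots,x_r$ and let $\EE'$ be the conditional mean. The function $w$ vanishes on the boundary of the simplex $\{0\le x_2\le\dots\le x_j\le x_{j+1}\}$. The divergence theorem, applied to the vector field $w\sum_{i=2}^jx_i\partial_i$, gives
\[
(j-1)+a\binom j2=a\,\EE'\Big[\sum_{i\le j<k}\frac{x_i}{x_k-x_i}\Big].
\]
Let
\[
u=\frac1j\sum_{i\le j}\EE'[x_i],\qquad v=\frac1{r-j}\sum_{k>j}x_k .
\]
On $\{0\le x<y\}$ the function $x/(y-x)$ is convex in each variable separately. We apply Jensen's inequality first in the second variable and then in the first. This bounds the right-hand side from below by $aj(r-j)\,u/(v-u)$. Thus
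\begin{equation}\label{eq:uv}
u\le\theta\,(v-u),\qquad\text{where }\ \theta=\frac{(j-1)(2+aj)}{2aj(r-j)} .
\end{equation}

Define $t$ by $\EE[u]=e_r/2-t$. Then $\EE[v]=e_r/2+jt/(r-j)$ by \eqref{eq:symmetry}, and
\[
F(j)=j\Big(t-\frac{a(r-j)}2\Big).
\]
Taking the mean of \eqref{eq:uv} we find $e_r\le2t\big(1+\theta r/(r-j)\big)$. If $F(j)\le0$, it follows that $e_r\le a(r-j)+a\theta r$. However, \eqref{eq:er} and the assumption $r\ge3j$ give
\begin{align*}
(r-j)\big(e_r-a(r-j)-a\theta r\big)
&=\frac{a(j-1)(r-2j)}2-j+\frac rj-(r-j)\frac dN\\
&>\frac{j(j-3)}2+\Big(\frac rj+\frac{2j}r\Big)-2\\
&\ge-1+\frac{11}3-2>0 .
\end{align*}
Therefore $F(j)>0$.
\end{proof}

For the remaining values of $j$ we use the numbers
\[
S(r,j)=\sum_{1\le i\le j<k\le r}\frac1{k-i}.
\]

\begin{lemma}\label{lem:maximum}
Let $1\le j\le r-1$, and assume that $F(j)\le F(i)$ for all $0\le i\le r$. Then
\[
S(r,j)\le\frac{r+1}2-\frac1r .
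\]
\end{lemma}

\begin{proof}
We apply the divergence theorem to $w\sum_{k>j}\partial_k$ on the whole simplex. The only facet on which $w$ does not vanish is $\{x_r=d\}$. After normalisation, its contribution is the value at $d$ of the density of $x_r$, namely $(N-1)/d$. As $d\ge r$, we obtain
\begin{equation}\label{eq:cut}
a\sum_{i\le j<k}\EE\Big[\frac1{x_k-x_i}\Big]=\frac{N-1}d=\frac r2+\frac{r-2}{2d}\le\frac{r+1}2-\frac1r .
\end{equation}
We have $e_k-e_i=a(k-i)+\delta_i-\delta_k$. The function $1/x$ is convex, so
\[
\EE\Big[\frac1{x_k-x_i}\Big]\ge\frac1{e_k-e_i}\ge\frac1{a(k-i)}-\frac{\delta_i-\delta_k}{a^2(k-i)^2}.
\]
In view of \eqref{eq:cut}, it remains to show that
\[
\sum_{i\le j<k}\frac{\delta_i-\delta_k}{(k-i)^2}=\sum_{i\le j}u_i\delta_i-\sum_{k>j}v_k\delta_k
\]
is not positive, where $u_i=\sum_{k>j}(k-i)^{-2}$ and $v_k=\sum_{i\le j}(k-i)^{-2}$.

Set $u_0=v_{r+1}=0$. Then $u_0\le u_1\le\dots\le u_j$ and $v_{j+1}\ge\dots\ge v_{r+1}$. Summation by parts and the minimality of $F(j)$ give
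\begin{align*}
\sum_{i\le j}u_i\delta_i&=\sum_{i\le j}(u_i-u_{i-1})\big(F(j)-F(i-1)\big)\le0,\\
\sum_{k>j}v_k\delta_k&=\sum_{k>j}(v_k-v_{k+1})\big(F(k)-F(j)\big)\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:harmonic}
If $j\ge2$ and $2j\le r<3j$, then $S(r,j)>\frac{r+1}2-\frac1r$.
\end{lemma}

\begin{proof}
For $r\ge2j$, grouping the terms according to $t=k-i$ gives
\[
S(r,j)=\sum_{t=1}^{r-1}\frac{\min\{t,j,r-t\}}t .
\]
For $j=2$ we find $S(4,2)=\frac73>\frac94$ and $S(5,2)=\frac{35}{12}>\frac{14}5$.

Let $j\ge3$. We show that $S(r,j)\ge(r+1)/2$ for $2j\le r\le3j$. The difference $S(r+1,j)-S(r,j)=\sum_{i\le j}(r+1-i)^{-1}$ decreases with $r$. So $S(r,j)$ is concave in $r$, and it suffices to check the two endpoints. First,
\[
S(2j,j)\ge j+\frac{j-1}{j+1}\ge\frac{2j+1}2 .
\]
Next, $\sum_{t=j+1}^{2j}1/t$ increases with $j$ and equals $37/60$ for $j=3$. Hence
\[
S(3j,j)\ge j+\frac{37}{60}\,j+\frac{j-1}{2j+1}\ge\frac{3j}2+\frac7{20}+\frac27>\frac{3j+1}2 .\qedhere
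\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineqT}]
Suppose that $F$ is not strictly positive on $\{1,\dots,r-1\}$. By \eqref{eq:symmetry}, the minimum of $F$ on $\{0,\dots,r\}$ is then attained at some $j$ with $1\le j\le r/2$, and $F(j)\le0$. Lemma~\ref{lem:edge} gives $j>r/3$, and in particular $j\ge2$. Now Lemmas~\ref{lem:maximum} and~\ref{lem:harmonic} contradict each other.
\end{proof}

\subsection{The inequality for type P}

\begin{proposition}\label{prop:ineqP}
Let $p\ge2$ and $m\ge2p+1$ be integers. Put $d=2m-1$ and $c=4(m-2p)+3$. Equip the simplex $\{d=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_p\ge0\}$ with the probability measure whose density is proportional to
\[
w=\prod_{i<k}(\lambda_i^2-\lambda_k^2)^4\prod_i\lambda_i^{c}.
\]
Then, for $2\le j\le p$,
\[
F(j):=\sum_{i=1}^j\big(\EE[\lambda_i]-(2m-4i+3)\big)>0 .
\]
\end{proposition}

\begin{proof}
Use the coordinates $x_i=d-\lambda_i$, so that $x_1=0$. Put $u=\frac1j\sum_{i\le j}\EE[x_i]$. Then $F(j)=j(2j-2-u)$, so we must show that $u<2j-2$.

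The function $\varphi(x)=x/(d-x)$ is increasing and convex on $[0,d)$. Since $w$ vanishes on the boundary of the simplex, the divergence theorem for the vector field $w\sum_{i=2}^jx_i\,\partial/\partial x_i$ gives
\[
(j-1)+4\binom j2=\EE\Big[4\sum_{i<k\le j}\varphi\Big(\frac{x_i+x_k}2\Big)+\sum_{i\le j<k}\frac{8x_i\lambda_i}{\lambda_i^2-\lambda_k^2}+c\sum_{i\le j}\varphi(x_i)\Big].
\]
Each term of the middle sum is at least $8x_i/\lambda_i=8\varphi(x_i)$. By Jensen's inequality,
\[
(j-1)(2j+1)\ge\big(2j(j-1)+8j(p-j)+cj\big)\varphi(u)=j(4m-6j+1)\,\varphi(u).
\]
Since $j\ge2$ and $m-2j\ge1$, we have
\[
2j(4m-6j+1)-(2j+1)(2m-2j+1)=(4j-2)(m-2j)-2j-1\ge2j-3>0 .
\]
Therefore
\[
\varphi(u)\le\frac{(j-1)(2j+1)}{j(4m-6j+1)}<\frac{2j-2}{2m-2j+1}=\varphi(2j-2),
\]
and so $u<2j-2$.
\end{proof}

\section{A spherical hyperplane section}\label{sec:spherical}

Let $Y$, $G$, $H$, $V$ be as in \S\ref{sec:prel_Y}. We define sections $\Delta_i\in V$ and a hyperplane section $X_0=\{s_0=0\}$ of $Y$.

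In type T, the complement of $J$ in $Y$ is a prime divisor. It is the zero scheme of a section $\Delta_0\in V$, which we use to trivialise $\cO_Y(1)$ on $J$. For $1\le i\le r$, let $\Delta_i$ be the leading principal minor of order $i$ if $a\in\{1,2\}$, and the leading principal Pfaffian of order $2i$ if $a=4$. These are Pl\"ucker or spinor coordinates, so they belong to $V$. We put $s_0=\Delta_r-\Delta_0$.

In type P, the $H$-module $V=\bigwedge^{2p}(\CC^{2m})^*$ is the sum of the irreducible modules with highest weights $\gamma_1+\dots+\gamma_i$, for $0\le i\le p$. Let $\Delta_0=\sigma^{\wedge p},\Delta_1,\dots,\Delta_p$ be highest weight vectors. We put $s_0=\Delta_0$.

In both types $s_0$ is fixed by $H$. For the appropriate Borel subgroup, $\Delta_i$ is a highest weight vector of weight $\gamma_1+\dots+\gamma_i$.

\begin{theorem}\label{thm:X0}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
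\item $X_0$ is a Fano variety with canonical Gorenstein singularities, it is spherical under $H$, and $-K_{X_0}=\cO_{X_0}(d)$.
\item $X_0$ is K-polystable.
\end{enumerate}
\end{theorem}

Let $R=\bigoplus_{q\ge0}\rH^0(Y,\cO_Y(q))$.

\begin{lemma}\label{lem:covariants}
The algebra $R^U$ is the polynomial ring on the sections $\Delta_i$.
\end{lemma}

\begin{proof}
\emph{Type T.} By the Hua--Schmid decomposition \cite[Chapter~XI]{FK}, the algebra $\CC[J]^U$ is the polynomial ring on $\Delta_1,\dots,\Delta_r$. Moreover, distinct monomials have distinct weights for the Levi subgroup of $G$ which acts linearly on $J$.

The space $R_q$ consists of the functions on $J$ with a pole of order at most $q$ along $Y\smallsetminus J$. It is stable under the Levi subgroup, so $R_q^U$ is spanned by monomials. Each $\Delta_i$ with $i\ge1$ is a non-constant element of $R_1$, hence has a pole of order exactly $1$. Thus $R_q^U$ is spanned by the monomials of degree at most $q$ in $\Delta_1,\dots,\Delta_r$.

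\emph{Type P.} The Young diagram of the irreducible $G$-module $R_q$ is, up to duality, the rectangle with $2p$ rows and $q$ columns. As $2p\le m$, Littlewood's restriction rule applies (see \cite{HTW}). It says that the $\Sp_{2m}$-module with diagram $\nu$ occurs in the module with diagram $\mu$ with multiplicity $\sum_\beta c^\mu_{\nu\beta}$, where $\beta$ runs over the diagrams with even columns.

When $\mu$ is a rectangle, $c^\mu_{\nu\beta}$ is $1$ if $\beta$ is the rotated complement of $\nu$ in $\mu$, and $0$ otherwise. So the highest weights of $R_q$ are the $\sum\lambda_i\gamma_i$ with $q\ge\lambda_1\ge\dots\ge\lambda_p\ge0$, each with multiplicity one. These are exactly the weights of the monomials of degree $q$ in $\Delta_0,\dots,\Delta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X0}(i)]
Since $\rH^1(Y,\cO_Y(q))=0$ for all $q$, the section ring of $\cO_{X_0}(1)$ is $R/(s_0)$. Taking $U$-invariants is exact on $H$-modules, so Lemma~\ref{lem:covariants} gives
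\begin{equation}\label{eq:Uinv}
\big(R/(s_0)\big)^U=
\begin{cases}
\CC[\Delta_0,\dots,\Delta_{r-1}]&\text{in type T},\\
\CC[\Delta_1,\dots,\Delta_p]&\text{in type P}.
\end{cases}
\end{equation}
These are polynomial rings. By (S1), the affine cone over $X_0$ is a normal variety with rational singularities, and hence so is $X_0$. By adjunction, $X_0$ is Gorenstein and $-K_{X_0}=\cO_{X_0}(d)$. Gorenstein rational singularities are canonical.

In \eqref{eq:Uinv}, distinct monomials of the same degree have distinct $H$-weights. Therefore $X_0$ is spherical by (S2).
\end{proof}

\begin{lemma}\label{lem:roots}
Up to positive factors, the spherical roots of $X_0$ are
\begin{itemize}
\item $\gamma_j-\gamma_{j+1}$ for $1\le j\le r-1$, in type T;
\item $\gamma_j-\gamma_{j+1}$ for $2\le j\le p-1$, together with $\gamma_p$, in type P.
\end{itemize}
\end{lemma}

\begin{proof}
In type T the open orbit is $\{\Delta_r=1\}\subset J$. This is the symmetric space $\SL_r/\SO_r$, $(\SL_r\times\SL_r)/\SL_r$ or $\SL_{2r}/\Sp_{2r}$. Its restricted root system is $A_{r-1}$, with simple roots proportional to the $\gamma_j-\gamma_{j+1}$.

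In type P, the variety $X_0$ consists of the subspaces $\Lambda$ on which $\sigma$ is degenerate. By Witt's theorem, those for which $I=\ker(\sigma|_\Lambda)$ has dimension $2$ form an orbit, and it is open. Consider the map $\Lambda\mapsto I$ to the variety of isotropic planes. Its fibre over $I$ is the set of non-degenerate subspaces of dimension $2p-2$ in $I^\perp/I$. The stabiliser of $I$ acts on this fibre through $\Sp(I^\perp/I)$. So the open orbit is parabolically induced from the symmetric space
\[
\Sp_{2m-4}/(\Sp_{2p-2}\times\Sp_{2m-2p-2}).
\]
The restricted root system of this space is $BC_{p-1}$, with simple roots proportional to those in the statement.

In both types we conclude by (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X0}(ii)]
We verify the hypothesis of Theorem~\ref{thm:delcroix}.

\emph{Type T.} By \eqref{eq:Uinv},
\[
P_{X_0}=\Big\{\sum\lambda_i\gamma_i\ :\ d\ge\lambda_1\ge\dots\ge\lambda_r=0\Big\}.
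\]
The set $\Phi_{X_0}$ consists of $a$ roots for each pair $i<k$. Their pairings with $\sum\lambda_l\gamma_l$ are positive multiples of $\lambda_i-\lambda_k$, and their sum is $\frac a2(\gamma_i-\gamma_k)$. Hence
\[
\kappa_{X_0}=\frac a2\sum_i(r+1-2i)\gamma_i .
\]
In the coordinates $x_i=\lambda_1-\lambda_i$, the measure on $P_{X_0}$ is the one in Proposition~\ref{prop:ineqT}. Since $\sum\gamma_i=0$, we have $b_{X_0}=\sum_i(e_r/2-e_i)\gamma_i$. Therefore
\[
b_{X_0}-\kappa_{X_0}=\sum_{i=1}^r\delta_i\gamma_i=\sum_{j=1}^{r-1}F(j)(\gamma_j-\gamma_{j+1}),
\]
and all the coefficients are positive by Proposition~\ref{prop:ineqT}.

\emph{Type P.} By \eqref{eq:Uinv},
\[
P_{X_0}=\Big\{\sum\lambda_i\gamma_i\ :\ d=\lambda_1\ge\dots\ge\lambda_p\ge0\Big\}.
\]
The positive roots outside $\Phi_{X_0}$ are those of the Levi subgroup $(\mathrm{GL}_2)^p\times\Sp_{2m-4p}$. It follows that
\[
\kappa_{X_0}=\sum_i(2m-4i+3)\gamma_i .
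\]
For each pair $i<k$, four roots pair to $\lambda_i-\lambda_k$ and four roots pair to $\lambda_i+\lambda_k$. For each $i$, there are $3+4(m-2p)$ roots which pair to a positive multiple of $\lambda_i$. So the measure is the one in Proposition~\ref{prop:ineqP}. The coefficient of $\gamma_1$ is $2m-1$ in both $b_{X_0}$ and $\kappa_{X_0}$. Therefore
\[
b_{X_0}-\kappa_{X_0}=\sum_{j=2}^{p-1}F(j)(\gamma_j-\gamma_{j+1})+F(p)\gamma_p,
\]
and all the coefficients are positive by Proposition~\ref{prop:ineqP}.

By Lemma~\ref{lem:roots}, Theorem~\ref{thm:delcroix} applies in both types.
\end{proof}

\section{Deformations of hyperplane sections}\label{sec:def}

Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$, and let $\PP(V)$ be the space of lines in $V$. For $[s]\in\PP(V)$ we write $X_s=\{s=0\}$. We put $\TT^i_s=\operatorname{Ext}^i(\mathbb{L}_{X_s},\cO_{X_s})$, where $\mathbb{L}_{X_s}$ is the cotangent complex. Thus $\TT^0_s$ is the Lie algebra of $\Aut(X_s)$, and $\TT^1_s$ is the space of first-order deformations.

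\begin{proposition}\label{prop:def}
For every $[s]\in\PP(V)$ we have $\TT^2_s=0$, and there is an exact sequence
\[
0\longrightarrow\TT^0_s\longrightarrow\fg\longrightarrow V/\CC s\longrightarrow\TT^1_s\longrightarrow0 .
\]
The map $\fg\to V/\CC s$ is the infinitesimal action at $[s]$, and $V/\CC s\to\TT^1_s$ is the Kodaira--Spencer map of the universal hyperplane section.
\end{proposition}

\begin{proof}
As $Y$ is Hermitian symmetric, $T_Y$ is the irreducible homogeneous bundle associated with the highest root $\vartheta$ of $G$. By Bott's theorem \cite{Bott}, $\rH^0(Y,T_Y)=\fg$ and the higher cohomology vanishes.

Let $\alpha$ be the simple root which defines $Y$, let $\varpi$ be the corresponding fundamental weight, and let $\rho$ be the sum of all the fundamental weights. The root $\vartheta$ equals $\varpi_1+\varpi_{n-1}$ for $\SL_n$, $2\varpi_1$ for $\Sp_{2r}$, and $\varpi_2$ for $\Spin_{4r}$. So $\langle\vartheta,\alpha^\vee\rangle=0$ in all our cases. Then $\langle\vartheta-\varpi+\rho,\alpha^\vee\rangle=0$, and Bott's theorem shows that $T_Y(-1)$ has no cohomology at all.

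It follows that $\rH^0(X_s,T_Y|_{X_s})=\fg$ and that $T_Y|_{X_s}$ has no higher cohomology. Likewise, $\rH^0(X_s,\cO_{X_s}(1))=V/\CC s$ and $\cO_{X_s}(1)$ has no higher cohomology. The spaces $\TT^i_s$ are the hypercohomology groups of the complex $T_Y|_{X_s}\to\cO_{X_s}(1)$, placed in degrees $0$ and $1$. This gives the statement.
\end{proof}

\begin{lemma}\label{lem:semisimple}
The group $\Aut(X_0)^0$ is semisimple.
\end{lemma}

\begin{proof}
It is reductive by Theorem~\ref{thm:X0}(ii). By Proposition~\ref{prop:def}, its Lie algebra is the stabiliser of $[s_0]$ in $\fg$, which contains $\fh$. The centre of this Lie algebra is therefore contained in the centraliser of $\fh$ in $\fg$. We show that the centre is zero.

In type P the centraliser is zero by Schur's lemma. In type T we have $\fg=J\oplus\fh\oplus\CC z\oplus J^*$, where $z$ is the Euler vector field of $J$. Since $J$ is a non-trivial irreducible $\fh$-module, the centraliser is $\CC z$. The field $z$ is not tangent to $\{\Delta_r=1\}$, so it does not stabilise $[s_0]$.
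\end{proof}

\begin{lemma}\label{lem:finite}
If $[s]\in\PP(V)$ is general, then $\Aut(X_s)$ is finite.
\end{lemma}

\begin{proof}
We first check that $\dim V>\dim G$:
\begin{itemize}
\item for $\Gr(k,n)$ we have $\dim V=\binom nk\ge\binom n4>n^2-1$, as $n\ge8$;
\item for $\LG(r,2r)$ we have $\dim V=\frac1{r+2}\binom{2r+2}{r+1}>r(2r+1)$, as $r\ge4$;
\item for $\OG(2r,4r)$ we have $\dim V=2^{2r-1}>2r(4r-1)$, as $r\ge4$.
\end{itemize}
By (I1) and (I2), a general $s\in V$ has finite stabiliser and closed orbit. A closed orbit cannot contain $\CC^*s$, so the stabiliser of the line $[s]$ is finite as well. Hence $\TT^0_s=0$ by Proposition~\ref{prop:def}. The automorphism group of a Fano variety is a linear algebraic group, so $\Aut(X_s)$ is finite.
\end{proof}

\section{Final proofs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cM$ be the stack of K-semistable Fano varieties with the dimension and the volume of $X_0$. Let $B\subseteq\PP(V)$ be the open set of those $[s]$ for which $X_s$ is a K-semistable Fano variety. By Theorem~\ref{thm:X0}, $B$ contains $[s_0]$ and $[X_0]$ is a closed point of $\cM$.

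The universal hyperplane section defines a morphism $f\colon B\to\cM$. The varieties $X_s$ are Gorenstein, so all their deformations are $\mathbb{Q}$-Gorenstein. By Proposition~\ref{prop:def}, the stack $\cM$ is smooth along the image of $f$, and $f$ is surjective on tangent spaces. As $B$ is smooth, $f$ is a smooth morphism. Its image is therefore an open neighbourhood $\cN$ of $[X_0]$.

Since $B$ is irreducible, Lemma~\ref{lem:finite} shows that every open neighbourhood of $[X_0]$ contains a $\CC$-point with finite stabiliser. By Lemma~\ref{lem:semisimple}, we may apply Proposition~\ref{prop:stack}. It gives a $\CC$-point of $\cN$ which is closed in $\cM$ and has finite stabiliser.

This point is a K-polystable hyperplane section with finite automorphism group, so it is K-stable. By openness of K-stability, the general hyperplane section is K-stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
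By Bertini's theorem $X$ is smooth, so (i) follows from Theorem~\ref{thm:main} and \cite{CDS,Tian}.

For (ii), let $B'\subseteq B$ be the dense open set of K-stable sections. Since $f$ is smooth, $f(B')$ is an irreducible open substack of the K-stable locus of $\cM$. Its coarse space is an open subset of the K-moduli space, and it is dominated by the rational variety $B'$. By Proposition~\ref{prop:def}, its dimension is $\dim\TT^1_s=\dim V-1-\dim\fg$ for $[s]\in B'$.
\end{proof}

\appendix

\section{Stable points near a point with semisimple stabiliser}\label{sec:stack}

Let $\cM$ be an algebraic stack of finite type over $\CC$ which has affine diagonal and a good moduli space. Let $x$ be a closed $\CC$-point at which $\cM$ is smooth. Its stabiliser $A$ is reductive, and it acts linearly on the tangent space $T$ of $\cM$ at $x$. The miniversal deformation space of $x$ is equivariantly isomorphic to the completion of $T$ at the origin.

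The next statement combines \cite[Theorem~4.19 and Proposition~4.13]{AHR} with the comparison of closed points in \cite[Appendix~A]{PV}.

\begin{theorem}\label{thm:slice}
There exist an affine $A$-scheme $W$ of finite type, a fixed point $w\in W(\CC)$, and \'etale morphisms
\[
\cM\xleftarrow{\ \Phi\ }[W/A]\xrightarrow{\ \Psi\ }[T/A]
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Phi(w)=x$ and $\Psi(w)=0$.
\item $\Phi$ and $\Psi$ are base changes of morphisms between good moduli spaces. In particular, they induce isomorphisms on all stabilisers.
\item A $\CC$-point of $[W/A]$ is closed if and only if its image under $\Phi$ is closed. The same holds for $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:stack}
Assume that $A^0$ is semisimple and that every open neighbourhood of $x$ contains a $\CC$-point with finite stabiliser. Then every open neighbourhood $\cN$ of $x$ contains a $\CC$-point which is closed in $\cM$ and has finite stabiliser.
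\end{proposition}

\begin{proof}
The image of $\Phi$ is an open neighbourhood of $x$, so it contains a point with finite stabiliser. By Theorem~\ref{thm:slice}(ii), some vector of $T$ has finite stabiliser, and then so does a general vector. By (I2), a general $A^0$-orbit in $T$ is closed. An $A$-orbit is a finite union of translates of an $A^0$-orbit, so a general $A$-orbit is closed too.

Now $\Psi(\Phi^{-1}(\cN))$ is a non-empty open substack of the irreducible stack $[T/A]$. Hence there is a $\CC$-point $y$ of $\Phi^{-1}(\cN)$ such that $\Psi(y)$ is closed in $[T/A]$ and has finite stabiliser. By Theorem~\ref{thm:slice}(ii) and (iii), the point $\Phi(y)$ is closed in $\cM$ and has finite stabiliser.
\end{proof}

\end{document}
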